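\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\mathrm{Diff}_c(\D,\omega_0)}
\newcommand{\Homeo}{\mathrm{Homeo}_c(\D,\omega_0)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Action and winding for homeomorphisms]{Action and Winding Number for Area-preserving Homeomorphisms of the disk.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compactly supported area-preserving homeomorphism of the disk is a uniform limit of diffeomorphisms with uniformly convergent actions if and only if its mean winding number, which always exists on a dense set, is uniformly continuous. We deduce that the formula relating asymptotic action and asymptotic winding, as well as Fathi's formula for the Calabi invariant, holds whenever the winding number is bounded, or merely uniformly integrable. We also show that both formulas can fail when the winding number lies in every $L^p$ with $p<\infty$, or in any prescribed Orlicz class.
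\end{abstract}

\maketitle

\section{Introduction.}

Let $\D\subset\R^2$ be the closed unit disk, with the area form $\omega_0=dz_1\wedge dz_2$ and its primitive $\lambda=\frac12(z_1dz_2-z_2dz_1)$. We write $\Diff$ and $\Homeo$ for the groups of area-preserving smooth diffeomorphisms and homeomorphisms of $\D$ that equal the identity near $\partial\D$, and $dy$ for $\omega_0(y)$.

The \textit{action} $a_\phi$ of $\phi\in\Diff$ is the primitive of $\phi^*\lambda-\lambda$ which is zero on $\partial\D$. The \textit{winding number} $W_\phi(x,y)$ counts the turns made by the vector $\phi^t(y)-\phi^t(x)$ along a compactly supported isotopy from the identity to $\phi$. Where the limits exist, set
\[
a^\infty_\phi(x)=\lim_{n\to\infty}\frac{a_{\phi^n}(x)}{n},\qquad W^\infty_\phi(x,y)=\lim_{n\to\infty}\frac{W_{\phi^n}(x,y)}{n}.
\]
Bechara Senior \cite{BS} proved that
\begin{equation}\label{AW}
a_\phi^\infty(x)=\int_\D W_\phi^\infty(x,y)\,dy
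\end{equation}
for almost every $x$ and for every periodic $x$. Integration in $x$ gives Fathi's formula \cite{Fa} for the Calabi invariant $\mathcal C(\phi)=\int_\D a_\phi\,\omega_0$:
\begin{equation}\label{Fathi}
\mathcal C(\phi)=\iint_{\D\times\D}W_\phi(x,y)\,dx\,dy .
\end{equation}

The winding number involves no derivatives. It is defined for every $\phi\in\Homeo$ and is continuous off the diagonal, although it may be unbounded. For the action we use the natural completion. We say that $\phi\in\Homeo$ \textit{has an action} if there are $\phi_k\in\Diff$, supported in a common compact subset of $\mathrm{int}\,\D$, such that
\[
\phi_k\to\phi\quad\text{and}\quad a_{\phi_k}\to a_\phi\quad\text{uniformly}
\]
for some function $a_\phi$. Changing the primitive $\lambda$ does not affect this property. We call a point $x$ \textit{tame} if the function $W_\phi(x,\cdot)$ is bounded.

Our first result requires no regularity at all.

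\begin{thm}\label{thmA}
Let $\phi\in\Homeo$. The tame points of $\phi$ are dense in $\D$. The map $\phi$ has an action if and only if the function $x\mapsto\int_\D W_\phi(x,y)\,dy$ is uniformly continuous on the set of tame points. In this case $a_\phi$ does not depend on the approximating sequence, and
\begin{equation}\label{exact}
a_\phi(x)=\int_\D W_\phi(x,y)\,dy\qquad\text{at every tame point }x .
\end{equation}
\end{thm}

The maps having an action form a group, and $a_{\phi^n}=\sum_{j<n}a_\phi\circ\phi^j$, so $a_\phi^\infty$ is defined as before. We say that $\phi$ has \textit{uniformly integrable winding} if
\[
\sup_{x\in\D}\int_E|W_\phi(x,y)|\,dy\to0\qquad\text{as the area of }E\subset\D\text{ tends to }0 .
\]
This holds if $W_\phi$ is bounded, a condition that imposes no modulus of continuity. It also holds for all maps of Sobolev class $W^{1,p}$ with $p>2$; see Remark \ref{examples}.

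\begin{thm}\label{thmB}
Let $\phi\in\Homeo$ have uniformly integrable winding. Then $\phi$ has an action, and the identity in \eqref{exact} holds at every $x\in\D$. Let $\Omega$ be the set of points $x$ such that $W^\infty_\phi(x,y)$ exists for almost every $y$. Then $a_\phi^\infty(x)$ exists and satisfies \eqref{AW} for every $x\in\Omega$. The set $\Omega$ has full measure for every $\phi$-invariant probability measure; in particular it has full area and contains all periodic points.
\end{thm}

Cristofaro-Gardiner, Humili\`ere, Mak, Seyfaddini and Smith \cite{CHMSS1} used Floer theory to extend $\mathcal C$ to the group of \textit{hameomorphisms} of Oh and M\"uller \cite{OM}. The definitions are recalled in Section \ref{alexander}.

\begin{cor}\label{corF}
Every $\phi\in\Homeo$ with uniformly integrable winding is a hameomorphism, and its Calabi invariant is given by \eqref{Fathi}.
\end{cor}

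One would expect \eqref{AW} and \eqref{Fathi} to hold as soon as both sides make sense, that is, when $\phi$ has an action and $W_\phi\in L^1(\D\times\D)$. This is false, and no higher integrability on $\D\times\D$ short of boundedness repairs it.

\begin{thm}\label{thmC}
Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing and let $0<\eps<1/5$. There is a hameomorphism $\phi\in\Homeo$ which has an action and satisfies
\[
\iint_{\D\times\D}\bigl(|W_\phi|+\Phi(|W_\phi|)\bigr)<\infty,\qquad \max_\D|a_\phi|\le\eps,\qquad \iint_{\D\times\D}W_\phi\ge1-\eps .
\]
For this map \eqref{Fathi} fails. Both sides of \eqref{AW} exist almost everywhere, and they differ on a set of positive area.
\end{thm}

Bechara Senior, Le Calvez and Pirnapasov \cite{BLP} extended the relation between action and winding to $C^1$ diffeomorphisms and arbitrary invariant measures. They also allow the boundary to move, which we do not. A version for three-dimensional flows appears in \cite{BHS}, and by \cite{BS2} the limit $a_\phi^\infty$ need not exist everywhere even for smooth maps. Other proofs and $C^1$ versions of \eqref{Fathi} are given in \cite{GG,Sh,Jo}.

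For homeomorphisms, Wang \cite{Wa} defined an action at fixed points by integrating linking numbers, under a boundedness assumption. Ha\"{\i}ssinsky \cite{Ha} extended $\mathcal C$ to bi-Lipschitz maps. Humili\`ere \cite{Hu} extended it to a larger group, by an argument that we reuse in Section \ref{alexander}. Our notion of having an action amounts to lifting to a uniform limit of strict contactomorphisms, as studied in \cite{BaS}.

The main step in Theorem \ref{thmA} is the construction of the approximating diffeomorphisms. It uses harmonic replacement, a smoothing device borrowed from Iwaniec, Kovalev and Onninen \cite{IKO}, together with a maximum principle for the mean winding number. Theorem \ref{thmC} rests on commutators of nested exchanges of thin columns. These were suggested by the work of Ito and Wiest \cite{IW} on dual Garside length, and they are close in spirit to Khanevsky's examples \cite{Kh}.

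\section{Action and Winding for homeomorphisms}

\subsection{Winding numbers.}
We identify $\R^2$ with $\mathbb C$ and extend maps of $\D$ by the identity. We write $\|\cdot\|$ for the supremum norm and $\D_\rho$ for the closed disk of radius $\rho$ centered at $0$.

For a path $\gamma$ avoiding $z$, let $2\pi w(\gamma,z)$ be the variation of $\arg(\gamma(t)-z)$. We have $|w(\gamma,z)|\le\frac12$ if $\gamma$ lies in a convex set not containing $z$. We have $|w(\gamma,z)|\le1$ if one of the two coordinates is strictly monotone along $\gamma$. Since $\int_\D|p-z|^{-1}dz\le2\pi$ for every $p$, a segment $\sigma$ satisfies
\begin{equation}\label{segment}
\int_\D|w(\sigma,z)|\,dz\le\mathrm{length}(\sigma).
\end{equation}

Let $G$ be a homeomorphism of $\R^2$ with $\|G-\id\|<\infty$; it need not preserve area. There is a unique continuous function $W_G$ on $\{x\ne y\}$ such that $2\pi W_G(x,y)$ is an angle from $y-x$ to $Gy-Gx$ and $W_G\to0$ as $|x-y|\to\infty$. Indeed, $\{x\neq y\}$ deformation retracts onto $\{|x-y|\ge R\}$, where for large $R$ one takes the principal value of the angle. On $\Homeo$ this agrees with the definition by isotopies.

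Tame points of $G$ are defined as before, now in the whole plane. At a tame point we set
\[
A_G(x)=\int_\D W_G(x,y)\,dy .
\]
We use the following properties.
\begin{enumerate}[(W1)]
\item $W_{G'G}(x,y)=W_{G'}(Gx,Gy)+W_G(x,y)$.
\item If $\gamma$ is a path from $x$ to $x'$ avoiding $y$, then
\[
W_G(x',y)-W_G(x,y)=w(G\gamma,Gy)-w(\gamma,y).
\]
\item $|W_G(x,y)|\le\|G-\id\|/|x-y|$ if $|x-y|>2\|G-\id\|$. Together with (W1), this shows that $\|G_k-G\|\to0$ implies $W_{G_k}\to W_G$ locally uniformly off the diagonal.
\item If $\Lip(G-\id)=c<1$, then $|W_G|\le c$. If $G$ maps each horizontal line increasingly onto itself, or does so for each vertical line, then $|W_G|\le\frac12$.
\item Suppose that $G$ is Lipschitz on the disk $B$ of center $x$ and radius $r$. Suppose also that $DG$ takes its values there in a compact convex set $\mathcal M$ of invertible matrices. Then $|W_G(x,\cdot)|\le\max_{\partial B}|W_G(x,\cdot)|+\frac12$ on $B$.
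\end{enumerate}
The first three are immediate from the definition. For (W4), use the linear isotopy from $\id$ to $G$. For (W5), note that when $|v|=1$ and $0<t\le r$, the vector $(G(x+tv)-G(x))/t$ stays in the convex set $\mathcal Mv$, which does not contain $0$. In particular, $x$ is tame if $G$ is a diffeomorphism near $x$, and $W_G$ is bounded if $G\in\Diff$.

If $\phi\in\Homeo$ is supported in $\D_\rho$ and $|x|>\rho$, then
\begin{equation}\label{outside}
x\text{ is tame and }A_\phi(x)=0 .
\end{equation}
Indeed, $W_\phi(x,\cdot)$ vanishes outside $\D_\rho$. On $\D_\rho$ it has the form $u\circ\phi-u$, where $2\pi u$ is a continuous branch of $\arg(\cdot-x)$.

\subsection{Action of diffeomorphisms.}
We recall three facts from \cite[Section 2.1]{BS}. The action $a_{\phi,\lambda'}$ with respect to any primitive $\lambda'$ satisfies
\begin{equation}\label{cocycle}
a_{\psi\phi,\lambda'}=a_{\psi,\lambda'}\circ\phi+a_{\phi,\lambda'},\qquad a_{\phi,\lambda'+du}=a_{\phi,\lambda'}+u\circ\phi-u .
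\end{equation}
If $\phi^t$ is generated by a compactly supported Hamiltonian $H_t$, with the convention $\omega_0(X_t,\cdot)=dH_t$, then
\begin{equation}\label{hamaction}
a_{\phi^1,\lambda'}(x)=\int_{t\mapsto\phi^t(x)}\lambda'+\int_0^1H_t(\phi^t(x))\,dt .
\end{equation}

The next statement removes the error term from the finite-time estimate of \cite{BS}. The computation is in the spirit of \cite{Sh}.

\begin{prop}\label{smooth}
If $\phi\in\Diff$, then $a_\phi=A_\phi$ on $\D$.
\end{prop}

\begin{proof}
For $p\in\D$ we have $\int_\D(p-z)^{-1}dz=\pi\bar p$, where $dz$ is Lebesgue measure. Hence $\int_\D w(\gamma,z)\,dz=\int_\gamma\lambda$ for every smooth path $\gamma$ in $\D$. Integrating (W2) in $y$ and using that $\phi$ preserves area, we get $A_\phi(x')-A_\phi(x)=\int_\gamma(\phi^*\lambda-\lambda)$. Finally, $A_\phi=0$ on $\partial\D$ by \eqref{outside}.
\end{proof}

\subsection{Tame points.}

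\begin{lem}\label{touch}
Let $\phi\in\Homeo$, let $B\subset\D$ be an open disk of center $x$ and radius $r$, and put $M=\max_{\partial B}|W_\phi(x,\cdot)|$. There is a tame point $x'\in\partial B$ such that
\[
\Bigl|A_\phi(x')-\int_{\D\setminus B}W_\phi(x,y)\,dy\Bigr|\le2r+\pi r^2(M+2).
\]
\end{lem}

\begin{proof}
Choose $x'\in\partial B$ minimizing $d=|\phi x'-\phi x|$. The set $\phi(B)$ contains the open disk of radius $d$ about $\phi x$, so $d\le r$ by area preservation. The segment $\sigma=[\phi x,\phi x']$ and the path $\phi([x,x'])$ both lie in the contractible set $\phi(B\cup\{x'\})$. Thus for $y\notin B\cup\{x'\}$, property (W2) gives
\begin{equation}\label{out}
W_\phi(x',y)-W_\phi(x,y)=w(\sigma,\phi y)-w([x,x'],y).
\end{equation}
The right-hand side is bounded by $1$. By \eqref{segment}, its integral over $\D\setminus B$ is at most $2r$ in absolute value.

Now let $y\in B$. Follow the ray from $\phi x'$ through $\phi y$, starting at $\phi y$, until it first meets $\phi(\partial B)$. It does so at a point $\phi y'$ with $y'\ne x'$. The preimage of this segment is a path from $y$ to $y'$ in the convex set $\bar B\setminus\{x'\}$. Along it, $\arg(\phi(\cdot)-\phi x')$ is constant and $\arg(\cdot-x')$ changes by at most $\pi$. Therefore, using \eqref{out},
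\[
|W_\phi(x',y)|\le|W_\phi(x',y')|+\tfrac12\le M+\tfrac32 .
\]
Hence $x'$ is tame, and the estimate follows.
\end{proof}

\begin{prop}\label{necessity}
Let $\phi_k\in\Diff$ converge uniformly to $\phi\in\Homeo$, and suppose that $a_{\phi_k}\to a$ uniformly. With $B$, $r$ and $M$ as in Lemma \ref{touch},
\[
\Bigl|a(x)-\int_{\D\setminus B}W_\phi(x,y)\,dy\Bigr|\le\osc_{\bar B}a+2r+\pi r^2(M+2).
\]
In particular, $a(x)=A_\phi(x)$ at every tame point of $\D$.
\end{prop}

\begin{proof}
By Lemma \ref{touch} and Proposition \ref{smooth}, the inequality holds for each pair $(\phi_k,a_{\phi_k})$. It passes to the limit by (W3). At an interior tame point we let $r\to0$. On $\partial\D$ both functions vanish.
\end{proof}

\subsection{The Calabi homomorphism.}\label{alexander}
A map $\phi\in\Homeo$ is a \textit{hameomorphism} if there are smooth Hamiltonians $H_k$, supported in a common compact subset of $\mathrm{int}\,\D$, with two properties. They form a Cauchy sequence for the Hofer norm $\int_0^1\osc H_t\,dt$, and their isotopies converge uniformly to an isotopy ending at $\phi$.

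By \cite[Theorem 1.4]{CHMSS1} (see also \cite[Section 2.1]{CHMSS2}), the limit of $\mathcal C(\phi^1_{H_k})$ depends only on $\phi$. We denote it by $\mathcal C(\phi)$. Our normalization is twice theirs.

\begin{prop}\label{hameo}
If $\phi$ has an action, then $\phi$ is a hameomorphism and $\mathcal C(\phi)=\int_\D a_\phi\,\omega_0$.
\end{prop}

\begin{proof}
We follow the idea of \cite{Hu}. Let $\phi_k$ be an approximating sequence, and consider the Alexander isotopies $z\mapsto t\phi_k(z/t)$ for $0<t\le1$. At $t=1$ the velocity field is $Y-(\phi_k)_*Y$, where $Y(z)=z$. Since $\omega_0(Y,\cdot)=2\lambda$, its Hamiltonian is $2a_{\phi_k}\circ\phi_k^{-1}$. By scaling, the Hamiltonian at time $t$ is
\[
2t\,a_{\phi_k}\bigl(\phi_k^{-1}(z/t)\bigr).
\]
These Hamiltonians converge uniformly as $k\to\infty$, and so do the isotopies.

It remains to remove the singularity at $t=0$. Choose a smooth Hamiltonian isotopy in $\Diff$ from $\id$ to $\phi_k$, of Hofer length $L_k$, and choose $t_k\to0$ with $t_k^2L_k\to0$. Its conjugate by $z\mapsto t_kz$ is supported in $\D_{t_k}$ and has length $t_k^2L_k$. Use this conjugate on the time interval $[0,t_k]$, and smooth the corner by reparametrizing time within $[0,2t_k]$. The resulting Hamiltonians are as required, and $\mathcal C(\phi)=\lim\int a_{\phi_k}\omega_0=\int a_\phi\,\omega_0$.
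\end{proof}

\section{Smoothing with control of the action}

Throughout this section $\phi\in\Homeo$ is fixed. The maps we construct depend on a small parameter $\delta>0$. The symbol $o(1)$ stands for a quantity that tends to zero with $\delta$, uniformly in all points involved.

An \textit{approximation} is a family of homeomorphisms $G$ of $\R^2$ with $\|G-\phi\|=o(1)$, equal to the identity outside $\D_\rho$ for some $\rho<1$ independent of $\delta$. The maps $\phi^{\pm1}$ are uniformly continuous. So whenever $\|G-\phi\|=o(1)$, sets of diameter $o(1)$ have images of diameter $o(1)$, and $|Gp-Gz|$ is bounded below on $\{|p-z|\ge r\}$ for small $\delta$.

We call a function $k(p,z)$ \textit{negligible} if it is bounded independently of $\delta$ and is $o(1)$ on $\{|p-z|\ge r\}$ for each fixed $r>0$. In that case $\int_\D k(p,z)\,dz=o(1)$.

\subsection{Harmonic replacement.}
We need two classical facts about a simply connected domain $V\subsetneq\mathbb C$.
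\begin{itemize}
\item \textit{Beurling's estimate} \cite[Chapter III]{GM}: the harmonic measure at $p\in V$ of $\{q\in\partial V:|q-p|\ge r\}$ is at most $C(\mathrm{dist}(p,\partial V)/r)^{1/2}$, with $C$ absolute.
\item \textit{J\o rgensen's theorem} \cite{Jor}: every round disk contained in $V$ is convex for the hyperbolic metric of $V$.
\end{itemize}

\begin{lem}\label{harmonic}
Let $G$ be an approximation, let $\mathcal L=\R\times(c+\delta\Z)$, where $c$ may depend on $\delta$, and let $\Gamma=G^{-1}(\mathcal L)$. There is an approximation $\tilde G$ with the following properties.
\begin{enumerate}[(i)]
\item $\tilde G=G$ on $\Gamma$, and $\tilde G$ maps each component $V$ of $\R^2\setminus\Gamma$ diffeomorphically onto $G(V)$. If $G$ is a smooth local diffeomorphism near $\Gamma$, then $\tilde G|_{\bar V}$ is a smooth diffeomorphism up to the boundary.
\item A point $p\in\Gamma$ which is tame for $G$ is tame for $\tilde G$, and $A_{\tilde G}(p)=A_G(p)+o(1)$.
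\item Let $p\notin\Gamma$ and let $p^*$ be a point of $\Gamma$ nearest to $p$. Then $|p-p^*|=o(1)$, the point $p^*$ is tame for $G$, and $A_{\tilde G}(p)=A_G(p^*)+o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
\textit{Step 1: the replacement.} Let $V$ be a component of $\R^2\setminus\Gamma$ and let $\Sigma=G(V)$, a horizontal strip of width $\delta$. Outside $\D_\rho$ the sets $V$ and $\Sigma$ coincide. Suppose that $v$ is bounded and harmonic on $V$ and vanishes on $\partial V\setminus\D_\rho$. Separation of variables in a subrectangle of $\Sigma$ centered at the abscissa of $z$ gives
\begin{equation}\label{decay}
|v(z)|+|Dv(z)|\le C\delta^{-1}\|v\|\,e^{-(|z|-\rho)/\delta}\qquad\text{for }|z|\ge\rho+4\delta .
\end{equation}
By the theorems of Riemann and Carath\'eodory, there is a homeomorphism $f:\bar V\to\bar\Sigma$ which is conformal on $V$ and preserves the two ends. Applying \eqref{decay} to $\operatorname{Im}(f-\id)$ and using the Cauchy--Riemann equations, we see that $f-\id$ is bounded.

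Let $h$ be the bounded harmonic map on $V$ with boundary values $G-\id$, and put $G^\sharp=\id+h$ on $\bar V$. The functions $\operatorname{Im}G^\sharp$ and $\operatorname{Im}f$ are bounded and harmonic with the same boundary values. Hence
\begin{equation}\label{imf}
\operatorname{Im}G^\sharp=\operatorname{Im}f .
\end{equation}
The function $k=\operatorname{Re}G^\sharp\circ f^{-1}$ is harmonic on $\Sigma$. It differs from $\operatorname{Re}\zeta$ by a bounded function, and it is increasing on both boundary lines. For $t>0$ the bounded harmonic function $k(\zeta+t)-k(\zeta)$ is therefore positive. So the harmonic function $\partial_1k$ is nonnegative and not identically zero, and thus $\partial_1k>0$ on $\Sigma$.

It follows that $G^\sharp:\bar V\to\bar\Sigma$ is a homeomorphism, and a diffeomorphism in the interior. These maps fit together to a homeomorphism $G^\sharp$ of $\R^2$, with $\|G^\sharp-\id\|\le2$ and $G^\sharp=G$ on $\Gamma$.

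If $G$ is a smooth local diffeomorphism near $\Gamma$, then $h$ is smooth on $\bar V$ by elliptic regularity. On $\partial V$ the tangential derivative of $G^\sharp$ is horizontal and nonzero. The normal derivative of $\operatorname{Im}G^\sharp$ is nonzero by Hopf's lemma. So $DG^\sharp$ is invertible up to the boundary.

\smallskip
\textit{Step 2: $\|G^\sharp-\phi\|=o(1)$.} The set $\phi(V)$ lies in a strip of width $o(1)$. Since $\phi^{-1}$ is uniformly continuous, $\mathrm{dist}(p,\Gamma)=o(1)$ for all $p$. Write $h(p)$ as the integral of $G-\id$ against harmonic measure. Beurling's estimate gives, for every fixed $r>0$,
\[
|G^\sharp(p)-G(p)|\le\sup_{|q-p|\le r}|(\phi-\id)(q)-(\phi-\id)(p)|+o(1).
\]
As $r$ is arbitrary, the claim follows.

\smallskip
\textit{Step 3: points of $\Gamma$.} The map $E=G^\sharp G^{-1}$ fixes $\mathcal L$ pointwise, preserves each strip, and satisfies $\|E-\id\|=o(1)$. For $q\in\mathcal L$, the vectors $\zeta-q$ and $E\zeta-q$ never point in opposite directions. Hence $|W_E(q,\cdot)|<\frac12$. For $p\in\Gamma$, properties (W1) and (W3) now show that
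\[
W_{G^\sharp}(p,z)-W_G(p,z)=W_E(Gp,Gz)
\]
is negligible. So $p$ is tame for $G$ if and only if it is tame for $G^\sharp$, and then $A_{G^\sharp}(p)=A_G(p)+o(1)$.

\smallskip
\textit{Step 4: points of $V$.} Let $p\in V$ and let $q$ be an interior point of the segment $[p,p^*]$. The closed disk $B'$ with diameter $[p,q]$ is contained in $V$. By J\o rgensen's theorem, applied to slightly larger disks, $B'$ contains the hyperbolic geodesic $\kappa$ from $p$ to $q$.

The arc $\kappa$ is simple and its endpoints lie on $\partial B'$. It can be completed to a Jordan curve by an arc running just outside one half of $\partial B'$. Hence $|w(\kappa,z)|\le2$ for all $z\notin\kappa$.

On the other hand, $f\kappa$ is a geodesic of $\Sigma$. Up to a similarity, it is the logarithm of a geodesic of the upper half-plane. Its imaginary part is thus constant or has at most one critical point. By \eqref{imf} the same is true of $G^\sharp\kappa$, and so $|w(G^\sharp\kappa,\cdot)|\le2$.

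By (W2) and continuity, $|W_{G^\sharp}(q,z)-W_{G^\sharp}(p,z)|\le4$ for all $z\ne p,q$. Letting $q\to p^*$ we obtain
\[
|W_{G^\sharp}(p^*,z)-W_{G^\sharp}(p,z)|\le4 .
\]
The segment $[p,p^*]$ and its image under $G^\sharp$ have diameter $o(1)$, so (W2) shows that this difference is negligible. The point $p$ is tame for $G^\sharp$, because $G^\sharp$ is a diffeomorphism near $p$. Hence $p^*$ is tame for $G^\sharp$. By Step 3 it is tame for $G$, and $A_{G^\sharp}(p)=A_G(p^*)+o(1)$.

\smallskip
\textit{Step 5: compact support.} Fix $\rho<\rho_1<\rho_2<1$ and a smooth function $\chi$ equal to $0$ on $\D_{\rho_1}$ and to $1$ outside $\D_{\rho_2}$. Put $\Theta=\id+\chi\cdot(G^\sharp-\id)$. By \eqref{decay},
\[
\|\Theta-\id\|+\Lip(\Theta-\id)=o(1).
\]
Moreover, $\Theta$ fixes $\mathcal L$ pointwise and is a smooth diffeomorphism of each closed strip. The map $\tilde G=\Theta^{-1}G^\sharp$ is the identity outside $\D_{\rho_2}$, and $W_{\tilde G}=W_{G^\sharp}+o(1)$ by (W1) and (W4). So $\tilde G$ has all the required properties.
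\end{proof}

\subsection{Restoring the area form.}

\begin{lem}\label{moser}
Let $G$ be an approximation consisting of smooth diffeomorphisms. There is an approximation $\psi$ consisting of elements of $\Diff$ such that $a_\psi=A_G+o(1)$ on $\D$.
\end{lem}

\begin{proof}
Let $\varrho$ be the density of the image of Lebesgue measure under $G$. It is smooth and positive, it equals $1$ outside $\D_\rho$, and it converges weakly to $1$ as $\delta\to0$. Fix $\rho'\in(\rho,1)$ and $\eps<(\rho'-\rho)/3$, and let $\eta$ be an even mollifier on $\R$ supported in $[-\eps,\eps]$. Convolving with $\eta$ in the first variable, and then in the second, gives densities $\varrho_1$ and $\varrho_2$.

On each horizontal line put $P(t)=t+\int_{-\infty}^t(\varrho-1)$ and $P_1=P*\eta$. Then $P_1(t-\eps)\le P(t)\le P_1(t+\eps)$. The maps $P_1^{-1}\circ P$ thus define a diffeomorphism $T_1$ which sends $\varrho\,\omega_0$ to $\varrho_1\omega_0$. It moves points horizontally by at most $\eps$, and it is the identity outside $\D_{\rho+\eps}$. In the same way, a diffeomorphism $T_2$ preserving vertical lines sends $\varrho_1\omega_0$ to $\varrho_2\omega_0$.

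For fixed $\eps$, the function $\varrho_2-1$ has integral zero, is supported in $\D_{\rho+2\eps}$, and tends to $0$ in $C^\infty$ as $\delta\to0$. Moser's method \cite{Mo} gives diffeomorphisms $T_3$, supported in $\D_{\rho'}$ and tending to the identity in $C^1$, which send $\varrho_2\omega_0$ to $\omega_0$.

For small $\delta$, the map $T=T_3T_2T_1$ satisfies $\|T-\id\|\le3\eps$, and $|W_T|\le2$ by (W1) and (W4). Now let $\eps\to0$ slowly enough with $\delta$. Then $\psi=TG\in\Diff$ is an approximation, and $W_\psi-W_G=W_T(G\,\cdot,G\,\cdot)$ is negligible by (W3). Proposition \ref{smooth} concludes the proof.
\end{proof}

\begin{prop}\label{sufficiency}
Suppose that there is a continuous function $b$ on $\D$ with $A_\phi=b$ at all tame points of $\D$. Then $\phi$ has an action, equal to $b$.
\end{prop}

\begin{proof}
Extend $b$ by zero. By \eqref{outside}, $b$ is uniformly continuous on $\R^2$ and equals $A_\phi$ at all tame points of the plane.

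Apply Lemma \ref{harmonic} to $G=\phi$ and $\mathcal L=\R\times\delta\Z$. This gives an approximation $\phi_1$ which is a smooth local diffeomorphism off $\Gamma_1=\phi^{-1}(\mathcal L)$. By (iii), it satisfies $A_{\phi_1}=b+o(1)$ off $\Gamma_1$.

Apply the lemma again, to $G=\phi_1$ and the lines $\R\times(\frac\delta2+\delta\Z)$. Their preimage $\Gamma_2$ is a union of disjoint smooth curves which does not meet $\Gamma_1$. We obtain an approximation $\phi_2$ which is a smooth diffeomorphism on the closure of each component of $\R^2\setminus\Gamma_2$. By (ii) and (iii), $A_{\phi_2}=b+o(1)$ everywhere.

Fix $\delta$. At a point of $\Gamma_2$, the two one-sided differentials of $\phi_2$ have positive determinant and agree on the tangent line. The determinant is therefore affine, hence positive, on the segment joining them. By compactness there is $r>0$ such that, on each disk of radius $2r$, the values of $D\phi_2$ lie in a compact convex set of matrices with positive determinant.

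Let $\phi_2^\eps$ be the convolution of $\phi_2$ with a radial mollifier of small radius $\eps<r$. On the concentric disk of radius $r$, its differential takes values in the same convex set. Thus $\phi_2^\eps$ is a local diffeomorphism equal to the identity outside a compact set, and hence a diffeomorphism.

By (W3) and (W5), the functions $W_{\phi_2^\eps}$ are bounded on $\D\times\D$ independently of $\eps$. They converge to $W_{\phi_2}$ locally uniformly off the diagonal. So $A_{\phi_2^\eps}\to A_{\phi_2}$ uniformly on $\D$. Choosing $\eps=\eps(\delta)$ small enough, we get a smooth approximation $\phi_3$ with $A_{\phi_3}=b+o(1)$ on $\D$. Now apply Lemma \ref{moser}.
\end{proof}

\section{Small action with prescribed winding}

Let $S=[-\frac12,\frac12]^2\subset\mathrm{int}\,\D$ and $\mathcal Q_0=\{S\}$. We obtain $\mathcal Q_{n+1}$ by halving each rectangle of $\mathcal Q_n$, alternately with vertical and horizontal cuts. The rectangles of $\mathcal Q_n$ have area $2^{-n}$ and diameter at most $2^{1-n/2}$. Put
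\[
F_n=2^n\sum_{Q\in\mathcal Q_n}1_{Q\times Q}.
\]
Let $h_Q$ equal $1$ on one half of $Q$, $-1$ on the other half, and $0$ outside $Q$. Up to null sets,
\[
\iint F_n=1,\qquad F_n(x,y)-F_{n+1}(x,y)=-2^n\sum_{Q\in\mathcal Q_n}h_Q(x)h_Q(y).
\]
The next lemma transfers winding from one scale to the next at almost no cost in action.

\begin{lem}\label{block}
There is an absolute constant $C$ with the following property. For every $n\ge0$, every $\eps>0$ and every nondecreasing $\Phi:[0,\infty)\to[1,\infty)$, there are $\tau\in\Diff$, supported in the interiors of the rectangles of $\mathcal Q_n$, and a Borel set $Z\subset\D\times\D$ such that:
\begin{enumerate}[(i)]
\item $\|a_\tau\|\le C2^{-n/2}$;
\item if $(x,y)\notin Z$ and $x\ne y$, then $\tau x=x$, $\tau y=y$ and $W_\tau(x,y)=(F_n-F_{n+1})(x,y)$;
\item $\iint_Z\Phi(|W_\tau|)\le\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
After a rotation we may assume that the rectangles are halved by vertical cuts. We construct $\tau$ in one rectangle $Q$ and copy it to the others by translation. The construction depends on integers $M$ and $m$ and on a small $\eta>0$, chosen at the end in this order. Translate the coordinates so that $Q=[0,L]\times[-\eta,T]$, and let $h=h_Q$ be $1$ on the left half.

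\smallskip
\textit{Step 1: exchanging columns.} Divide $[0,L]$ into equal intervals
\[
I_1,\dots,I_M,I_1',\dots,I_M',
\]
listed from left to right. Divide each $I_i$ into $m$ equal intervals $J$. Let $J'$ be the image of $J$ under the reflection that exchanges $I_i$ and $I_i'$, and let $\hat J$ be the convex hull of $J\cup J'$.

For fixed $i$ the intervals $\hat J$ are nested. Assign to them disjoint intervals $[l_J,l_J']\subset(-\eta,0)$, in such a way that a longer $\hat J$ receives a lower interval. Choose a smooth function $k_J:\hat J\to[l_J',T)$ which is symmetric about the midpoint $c$ of $\hat J$. We require that $k_J=l_J'$ outside $J\cup J'$, and that $k_J>T-\eta$ on $J\cup J'$ except on a set of length $\eta$. The U-shaped domains
\[
V_J=\{z: z_1\in\mathrm{int}\,\hat J,\ l_J<z_2<k_J(z_1)\},\qquad J\subset I_i,
\]
are pairwise disjoint for fixed $i$. The part of $V_J$ in $\{z_2\ge0\}$ lies over $J\cup J'$.

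The map
\[
z\mapsto\Bigl(\int_c^{z_1}(k_J-l_J),\ \frac{z_2-l_J}{k_J(z_1)-l_J}-\frac12\Bigr)
\]
is an area-preserving diffeomorphism from $V_J$ onto a rectangle $(-\alpha,\alpha)\times(-\frac12,\frac12)$. Its first component is an odd increasing function of $z_1-c$.

For a large integer $q$, the strictly convex curves $(X/\alpha)^{2q}+(2Y)^{2q}=\mathrm{const}<1$ fill almost all of this rectangle. Take a compactly supported Hamiltonian which is constant near the center and is a function of the area enclosed by these curves. We choose the derivative of this function in $[-\frac12,0]$, and equal to $-\frac12$ except near the center and near the boundary. In unit time the flow covers at most half of each curve. We can arrange that the time-one map is the central symmetry outside a set of area $\eta$. The Hamiltonian is bounded by the area of $V_J$.

Transport these flows to the domains $V_J$ with $J\subset I_i$, and let $s_i$ be the time-one map of the resulting autonomous flow. Every nonconstant trajectory over $[0,1]$ consists of at most two arcs on which $z_1$ is strictly monotone.

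If $x$ and $y$ lie on different orbits, $W_{s_i}(x,y)$ can be computed by moving first $x$ and then $y$. Each of the two motions contributes at most $2$. Such pairs are dense, so
\begin{equation}\label{bound4}
|W_{s_i}|\le4 .
\end{equation}
For the primitive $\lambda'=-z_2\,dz_1$, the integral of $\lambda'$ along a trajectory in $V_J$ is at most $2(2|J|+\eta)$ in absolute value. The area of $V_J$ is at most $2|J|+\eta$. So \eqref{hamaction} gives
\begin{equation}\label{smallaction}
\|a_{s_i,\lambda'}\|\le6\,(1/m+\eta).
\end{equation}

Call $x\in Q$ \textit{good of type $i$} if the following hold: $x\in V_J$ for some $J\subset I_i$; the point $x'=s_i(x)$ is given by the central symmetry; and $x_2>0$, $x_2'>0$. Then one of $x,x'$ lies over $I_i$ and the other over $I_i'$. The vertical half-lines going up from $x$ and $x'$ miss the domains used to define $s_j$ for $j\ne i$. For fixed $M$ and $m$, the area of the set of points of $Q$ that are not good tends to zero with $\eta$.

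\smallskip
\textit{Step 2: commutators.} For $i<j$ let $c_{ij}=s_j^{-1}s_i^{-1}s_js_i$. This map fixes every good point. Let $x\neq y$ be good. If their types are not $i$ and $j$, in some order, then at least one of the two flows leaves both points at rest throughout. The two contributions of the other flow cancel, so $W_{c_{ij}}(x,y)=0$.

Suppose now that $x$ has type $i$ and $y$ has type $j$. Let $\gamma$ be the trajectory from $x$ to $x'=s_ix$, and let $\gamma'$ be the trajectory from $y$ to $y'=s_jy$. Then
\[
W_{c_{ij}}(x,y)=w(\gamma,y)+w(\gamma',x')-w(\gamma,y')-w(\gamma',x).
\]
By the property of the upward half-lines, all four terms can be computed with the branch $\vartheta$ of the argument that takes values in $(-\frac{3\pi}2,\frac\pi2)$. Since $\vartheta(v)-\vartheta(-v)=\pi\sgn v_1$, we get
\[
2W_{c_{ij}}(x,y)=\sgn(y_1-x_1)+\sgn(x_1'-y_1)+\sgn(y_1'-x_1')+\sgn(x_1-y_1').
\]
If $x$ and $y$ are both in the left half, then $x_1<y_1<x_1'<y_1'$ and the sum is $2$. The sum changes sign when $x$ is exchanged with $x'$, and also when $y$ is exchanged with $y'$. Hence $W_{c_{ij}}(x,y)=h(x)h(y)$.

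\smallskip
\textit{Step 3: conclusion.} On $Q$ define
\[
\tau=\Bigl(\prod_{i<j}c_{ij}\Bigr)^{-2^n}.
\]
This map fixes the good points. For two good points of $Q$, the winding $W_\tau(x,y)$ equals $-2^nh(x)h(y)$ if their types differ, and $0$ if their types agree. If $x$ and $y$ do not lie in a common rectangle, then $|W_\tau(x,y)|\le1$ by convexity of the rectangles, and $W_\tau(x,y)=0$ when both points are fixed. By \eqref{cocycle}, \eqref{bound4} and \eqref{smallaction},
\[
|W_\tau|\le2^{n+3}M^2,\qquad |a_{\tau,\lambda'}|\le12\cdot2^nM^2(1/m+\eta)\ \text{ on }Q .
\]

Let $Z=Z'\cup Z''$. Here $Z'$ consists of the pairs of good points of the same type in the same rectangle, and $Z''$ consists of the pairs containing a point of $S$ that is not good. Then (ii) holds.

On $Z'$ we have $W_\tau=0$, and $Z'$ has measure at most $1/M$. Choose $M$ so that $\Phi(0)/M\le\eps/2$. Next choose $m$ so large that $|a_{\tau,\lambda'}|\le2^{-n/2}$ on $Q$ for all small $\eta$. Finally choose $\eta$ so small that the measure of $Z''$ times $\Phi(2^{n+3}M^2)$ is at most $\eps/2$. This gives (iii).

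It remains to change the primitive. We have $\lambda=\lambda'+du$, where $|du|$ is bounded on $Q$ by an absolute constant. Since $\tau$ preserves $Q$, \eqref{cocycle} gives $|a_\tau|\le C2^{-n/2}$ on $Q$. Outside $S$ the action vanishes. This proves (i).
\end{proof}

\begin{rem}\label{inverse}
The map $\tau\times\tau$ fixes the complement of $Z$ pointwise, and $W_{\tau^{-1}}=-W_\tau\circ(\tau^{-1}\times\tau^{-1})$. Hence $\tau^{-1}$ satisfies (i)--(iii) with the same set $Z$, and with the opposite sign of the winding in (ii).
\end{rem}

\section{Main results}

\begin{proof}[Proof of Theorem \ref{thmA}]
Tame points are dense by Lemma \ref{touch}. Suppose that $\phi$ has an action. By Proposition \ref{necessity}, every limit $a_\phi$ agrees with $A_\phi$ at the tame points. So $A_\phi$ is uniformly continuous there, and $a_\phi$ is unique by density.

Conversely, if $A_\phi$ is uniformly continuous on the tame points, then it extends continuously to $\D$, and Proposition \ref{sufficiency} applies.
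\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB} and Corollary \ref{corF}]
By Vitali's convergence theorem, the function $x\mapsto\int_\D W_\phi(x,y)\,dy$ is continuous on $\D$. By Theorem \ref{thmA}, $\phi$ has an action which agrees with this function on a dense set, hence everywhere. The corollary now follows from Proposition \ref{hameo}.

By (W1) and area preservation,
\[
\frac{a_{\phi^n}(x)}n=\frac1n\sum_{j=0}^{n-1}\int_\D W_\phi(\phi^jx,\phi^jy)\,dy=\int_\D\frac{W_{\phi^n}(x,y)}{n}\,dy .
\]
The functions $W_{\phi^n}(x,\cdot)/n$ are averages of area-preserving rearrangements of members of a uniformly integrable family. They are therefore uniformly integrable. For $x\in\Omega$, Vitali's theorem allows us to pass to the limit, and we obtain \eqref{AW}.

Let $\mu$ be an invariant probability measure. Then $W_\phi$ is integrable for the measure $\mu\otimes\omega_0$, which is invariant under $\phi\times\phi$ and gives no mass to the diagonal. The theorems of Birkhoff and Fubini give $\mu(\Omega)=1$.
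\end{proof}

\begin{rem}\label{examples}
Let $g$ be any bounded continuous function on $(0,1]$ that vanishes near $1$. The twist $re^{i\theta}\mapsto re^{i(\theta+g(r))}$ has bounded winding, as one sees by moving the two points one after the other.

Next suppose that $\phi\in\Homeo$ is of class $W^{1,p}$ with $p>2$. Then
\[
2\pi|\nabla_yW_\phi(x,y)|\le\frac{|D\phi(y)|}{|\phi y-\phi x|}+\frac1{|y-x|}.
\]
By H\"older's inequality and area preservation, the right-hand side is bounded in $L^1(\D_2)$, uniformly in $x\in\D$. A point is removable for $W^{1,1}$ in the plane, and $W_\phi(x,\cdot)$ is uniformly bounded near $\partial\D_2$. The Sobolev inequality then bounds $W_\phi(x,\cdot)$ in $L^2(\D)$, uniformly in $x$. So $\phi$ has uniformly integrable winding.
\end{rem}

For Theorem \ref{thmC} we use the maps of Lemma \ref{block} at all scales, so that their windings telescope. Their infinite product need not converge to a homeomorphism. We therefore distribute them between two products, each of which pauses long enough to converge.

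\begin{proof}[Proof of Theorem \ref{thmC}]
We may assume that $\Phi(t)\ge1+t$. Choose $n_0$ with $\sum_{n\ge n_0}C2^{-n/2}\le\eps$. For $n\ge n_0$, define $\tau_n$ and $Z_n$ inductively by applying Lemma \ref{block} to the number $2^{-n-1}\eps$ and the function $t\mapsto\Phi(t+B_n)$, where
\[
B_n=2^{n+2}+\sum_{n_0\le j<n}\|W_{\tau_j}\| .
\]

\textit{The homeomorphism.} Given integers $n_0<n_1<n_2<\dots$, start from $P_{n_0-1}=U_{n_0-1}=\id$ and set
\[
(P_n,U_n)=\begin{cases}(P_{n-1}\tau_n,\ U_{n-1})&\text{if }n_{2k}\le n<n_{2k+1},\\ (P_{n-1},\ U_{n-1}\tau_n^{-1})&\text{if }n_{2k+1}\le n<n_{2k+2}.\end{cases}
\]
We choose the $n_j$ inductively. For $n_{j-1}\le n<n_j$, one of the two sequences is constant. Its value $G\in\Diff$ is determined by $n_0,\dots,n_{j-1}$. Choose $n_j$ so large that $G$ and $a_G$ oscillate by at most $1/j$ on each rectangle of $\mathcal Q_{n_j}$.

Every later term of that sequence has the form $G\theta$, where $\theta$ is a product of maps $\tau_n^{\pm1}$ with distinct indices $n\ge n_j$. In particular, $\theta$ is supported in $S$ and preserves each rectangle of $\mathcal Q_{n_j}$. By \eqref{cocycle},
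\[
\|G\theta-G\|\le\frac1j,\qquad\|(G\theta)^{-1}-G^{-1}\|\le2^{1-n_j/2},\qquad\|a_{G\theta}-a_G\|\le\frac1j+\sum_{n\ge n_j}C2^{-n/2}.
\]
Therefore $P_n$ and $U_n$ converge uniformly, together with their inverses, to maps $P,U\in\Homeo$ supported in $S$. Their actions converge uniformly as well.

Put $\phi=PU^{-1}$. The maps $\phi_n=P_nU_n^{-1}$ converge to $\phi$, and their actions $a_{\phi_n}=(a_{P_n}-a_{U_n})\circ U_n^{-1}$ converge uniformly. So $\phi$ has an action, and $\|a_\phi\|\le\eps$ by the choice of $n_0$. It is a hameomorphism by Proposition \ref{hameo}.

\smallskip
\textit{Its winding.} Put $K_n=W_{P_n}-W_{U_n}$. By (W3) and (W1), $K_n$ converges pointwise off the diagonal to
\[
K=W_P-W_U=W_\phi\circ(U\times U).
\]
The function $K$ has the same distribution as $W_\phi$. By (W1), Lemma \ref{block}(ii) and Remark \ref{inverse},
\[
K_n=K_{n-1}+F_n-F_{n+1}\qquad\text{outside }Z_n .
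\]
For $x\ne y$ we have $F_n(x,y)=0$ when $n$ is large. Thus $K=F_{n_0}$ outside $Z=\bigcup_nZ_n$.

The measures of the sets $Z_n$ are summable, so almost every pair in $Z$ belongs to a last set $Z_l$. At such a pair $K=K_l+F_{l+1}$. By (W1),
\[
|K|+F_{n_0}\le B_l+|W_{\tau_l^{\pm1}}|,
\]
where the sign is the one with which $\tau_l$ was used. Summing Lemma \ref{block}(iii) over $l$ gives
\[
\iint_Z\Phi\bigl(|K|+F_{n_0}\bigr)\le\eps .
\]
It follows that $\iint\Phi(|W_\phi|)\le\eps+\pi^2\Phi(2^{n_0})<\infty$ and $\iint|K-F_{n_0}|\le\eps$. In particular, $\iint W_\phi\ge1-\eps$.

\smallskip
\textit{Failure of the formulas.} By Proposition \ref{hameo},
\[
\mathcal C(\phi)=\int_\D a_\phi\,\omega_0\le\pi\eps<1-\eps\le\iint_{\D\times\D}W_\phi ,
\]
so \eqref{Fathi} fails. By Birkhoff's theorem, $a_\phi^\infty$ and $W_\phi^\infty$ exist almost everywhere and have the same integrals as $a_\phi$ and $W_\phi$. The two sides of \eqref{AW} thus have different integrals over $\D$, and so they differ on a set of positive area.
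\end{proof}

\end{document}
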